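\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Jj}{\mathcal{J}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\Kk}{\mathcal{K}}
\newcommand{\Ii}{\mathcal{I}}
\newcommand{\pf}[1]{\langle\!\langle #1\rangle\!\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title{Ruledness is not a derived invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
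In every dimension at least nine we construct two derived equivalent smooth complex projective varieties of which one is ruled and the other is not. Both are finite \'etale quotients of the product of an abelian variety and a quadric, and they are built from the Picard varieties of the Fermat quartic curve. We also show that the number of factors $\PP^1$ which split off birationally takes arbitrarily many values on a single derived equivalence class. The proofs rest on a derived equivalent pair, consisting of an abelian threefold and a torsor under it, whose function fields do not split the same Pfister forms.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $X$ be a smooth projective variety over the complex numbers. It is called \emph{ruled} if it is birational to a product $V\times\PP^1$, and \emph{uniruled} if it admits a dominant and generically finite rational map
$$V\times\PP^1\dashrightarrow X.$$
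For curves and surfaces both conditions say that the Kodaira dimension is $-\infty$. In higher dimensions they are different, and ruledness becomes a delicate property of the same nature as rationality. For example, Koll\'ar's proof of the irrationality of many Fano hypersurfaces (\cite{Kollar}) consists in showing that they are not ruled.

The bounded derived category $D^b(X)$ of coherent sheaves retains a good deal of birational information. It determines the dimension and the canonical ring (\cite{Orlov03}), as well as the Albanese variety up to isogeny (\cite{PopaSchnell}). A programme of Kuznetsov (\cite{Kuznetsov}) aims to detect rationality by means of $D^b(X)$. The invariance of the canonical ring implies that a curve or surface which is derived equivalent to a ruled one is itself ruled. To our knowledge it has not been decided whether this persists in higher dimensions. The following result, proved in subsection \ref{ssec:examples}, shows that it does not.

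\begin{thm}\label{thm:main}
For every $d\geq 9$ there are smooth complex projective varieties $X$ and $Y$ of dimension $d$ with
$$D^b(X)\cong D^b(Y),$$
such that $X$ is ruled and $Y$ is not. In fact every dominant and generically finite rational map $V\times\PP^1\dashrightarrow Y$ has even degree.
\end{thm}

The nine-dimensional examples are quickly described. Let $C$ be the Fermat quartic curve, $Q\subset\PP^4$ a smooth quadric and $Z$ the cube of a suitable elliptic curve. Then
$$X=(\Pic^2(C)\times Q\times Z)/G,\qquad Y=(\Pic^0(C)\times Q\times Z)/G,$$
where $G=(\Z/4)^3$. The group acts on $Z$ by translations and on $Q$ by changing signs of coordinates. Two of its generators act on the Picard varieties through the diagonal automorphisms of $C$, and the third acts by duality.

The failure of invariance can be made quantitative. We write $r(X)$ for the largest integer $r$ such that $X$ is birational to a product $V\times\PP^r$. The two parts of the next statement will be obtained in Theorem \ref{thm:examples} and Corollary \ref{cor:many}.

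\begin{thm}\label{thm:main2}
For every $n\geq 3$ there are derived equivalent smooth complex projective varieties $X_n$ and $Y_n$ of dimension $2^{n-1}+n+2$ with
$$r(X_n)=2^{n-1}-1,\qquad r(Y_n)=0.$$
Moreover, the number of values taken by $r$ on a derived equivalence class is unbounded.
\end{thm}

Several properties are known not to be derived invariants, among them the fundamental group (\cite{Schnell}) and the Brauer group (\cite{Addington}). The closest earlier work is that of Addington--Antieau--Frei--Honigs (\cite{AAFH}). They showed that $\Pic^0$ and $\Pic^{g-1}$ of a curve of genus $g$ over any field are derived equivalent, and deduced that the existence of a rational point is not a derived invariant. We use the same equivalence. To affect ruledness, however, we need more than a torsor without points: the torsor has to map rationally to a \emph{quadric} without points. This is achieved by the following result, which is proved in subsection \ref{ssec:symbol}.

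\begin{thm}\label{thm:main3}
There are a field $K$ of transcendence degree three over $\C$, an abelian threefold $A$ over $K$, a torsor $B$ under $A$ and a three-fold Pfister form $\pi$ over $K$ with the following properties. The $K$-linear categories $D^b(A)$ and $D^b(B)$ are equivalent, $\pi$ is anisotropic over $K(A)$, and $\pi$ is hyperbolic over $K(B)$.
\end{thm}

The main step is a computation with the torsor of theta characteristics. This torsor and its cup products have been studied by Poonen--Stoll and Poonen--Rains (\cite{PoonenStoll}, \cite{PoonenRains}), and its role in quadratic twist families by Morgan (\cite{Morgan}). We show that after a quadratic twist its non-triviality over a two-torus forces a symbol of degree three to vanish on $\Pic^{g-1}$. To pass from anisotropy to non-ruledness we follow Totaro (\cite{Totaro}), who observed that an anisotropic quadric of first Witt index one is not ruled.

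Our method gives no answer in dimensions $3\leq d\leq 8$, and the varieties constructed here are not rationally connected.

\section{Quadrics and ruled varieties}

This section contains the facts on quadratic forms which we need. Apart from one residue field in Lemma \ref{lemma:anisotropic}, all fields contain $\C$. In particular $-1$ is a square, so that signs can be ignored.

\subsection{Pfister forms}

Let $F$ be a field, $n\geq 3$ and $a_1,\dots,a_n\in F^\times$. For a subset $I\subset\{1,\dots,n\}$ we put $a_I=\prod_{i\in I}a_i$. The associated Pfister form is
$$\pf{a_1,\dots,a_n}=\sum_{I}a_Iw_I^2,$$
a quadratic form in $2^n$ variables $w_I$. Let $\Ii_n$ consist of the subsets of $\{1,\dots,n-1\}$ together with the set $\{n\}$. It has $2^{n-1}+1$ elements.

\begin{defi}
We denote by $Q(a_1,\dots,a_n)$ the smooth projective quadric over $F$ with equation
$$\sum_{I\in\Ii_n}a_Iw_I^2=0.$$
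Its dimension is $N_n:=2^{n-1}-1$.
\end{defi}

We write $(a)\in H^1(F,\Z/2)$ for the Kummer class of $a\in F^\times$.

\begin{thm}[{Merkurjev--Suslin, \cite[\S 12]{MS}}]\label{thm:MS}
If $(a_1)\cup(a_2)\cup(a_3)=0$ in $H^3(F,\Z/2)$, then $a_3$ is a reduced norm from the quaternion algebra $(a_1,a_2)$.
\end{thm}

\begin{cor}\label{cor:rational}
If $(a_1)\cup(a_2)\cup(a_3)=0$, then $\pf{a_1,\dots,a_n}$ is hyperbolic and $Q(a_1,\dots,a_n)$ is rational over $F$.
\end{cor}

\begin{proof}
The reduced norm of $(a_1,a_2)$ is the form $\pf{a_1,a_2}$. By Theorem \ref{thm:MS} it represents $a_3$, so $\pf{a_1,a_2,a_3}$ is isotropic. An isotropic Pfister form is hyperbolic (\cite[Ch.~X]{Lam}), and hence so is its multiple $\pf{a_1,\dots,a_n}$. The latter therefore has a totally isotropic subspace of dimension $2^{n-1}$, which meets every subspace of dimension $2^{n-1}+1$ non-trivially. Thus the quadric has an $F$-point, and projection from this point is birational.
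\end{proof}

\subsection{An obstruction to ruledness}

We will use the Lang--Nishimura lemma in the following form.

\begin{lemma}\label{lemma:LN}
Let $Q$ be an anisotropic quadric over $F$ and $U$ an integral $F$-variety with a smooth $F$-point. Then $Q$ is anisotropic over $F(U)$.
\end{lemma}

\begin{proof}
A smooth $F$-point gives an $F$-place from $F(U)$ to $F$. Since $Q$ is proper, an $F(U)$-point of $Q$ would specialize to an $F$-point.
\end{proof}

The next theorem expresses the incompressibility of certain quadrics.

\begin{thm}[Hoffmann, Karpenko--Merkurjev]\label{thm:KM}
Let $Q$ be an anisotropic projective quadric over $F$ of dimension $2^m-1$, where $m\geq1$. If a closed subscheme $W\subset Q$ has a point over an extension of odd degree of $F(Q)$, then $\dim W=\dim Q$.
\end{thm}

\begin{proof}
We may assume that $W$ is integral. Let $i_1(Q)$ be the first Witt index, that is, the Witt index of the defining form over $F(Q)$. Theorem 4.1 of \cite{KM} states that a complete $F$-variety whose closed points all have even degree, and which acquires a closed point of odd degree over $F(Q)$, has dimension at least $\dim Q-i_1(Q)+1$. It applies to $W$, because the closed points of $Q$ have even degree by Springer's theorem. Finally, an anisotropic form in $2^m+1$ variables has first Witt index one by \cite{Hoffmann}.
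\end{proof}

The following proposition is a variant of Totaro's observation. The case where $Y'$ is a point is the essential one.

\begin{prop}\label{prop:obstruction}
Let $Y\to S$ and $Y'\to S'$ be surjective morphisms of smooth complex projective varieties, where $S$ and $S'$ contain no rational curves. Assume that the generic fibre of $Y\to S$ is an anisotropic quadric $Q$ of dimension $N=2^m-1$, with $m\geq 1$. If
$$f\colon V\times\PP^r\dashrightarrow Y\times Y'$$
is dominant and generically finite of odd degree, then $r\leq\dim Y'-\dim S'$.
\end{prop}

\begin{proof}
Every rational map from $\PP^r$ to $S\times S'$ is constant. The composition of $f$ with the projection to $S\times S'$ therefore factors through $V$, so that $F:=\C(S\times S')$ is a subfield of $\C(V)$.

For general $t\in\PP^r(\C)$ the map $f$ is defined at the generic point of $V\times\{t\}$. Projecting to $Y\times S'$ we obtain an $F$-morphism $\Spec\C(V)\to Q_F$. Let $W\subset Q_F$ be the closure of its image. Then
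\begin{equation}\label{eq:dimW}
\dim W\leq\dim V-\dim(S\times S')=N+\dim Y'-\dim S'-r.
\end{equation}

Now let $F':=\C(S\times Y')$, an extension of $F$. The quadric $Q_{F'}$ is anisotropic by Lemma \ref{lemma:LN}, applied over $\C(S)$ to the constant variety $Y'$. Its function field is $\C(Y\times Y')$, of which $\C(V\times\PP^r)$ is an extension of odd degree. This extension contains $\C(V)$, compatibly with the embeddings of $F$, so $W_{F'}$ has a point over it. Theorem \ref{thm:KM} gives $\dim W=N$, and the assertion follows from (\ref{eq:dimW}).
\end{proof}

\subsection{An anisotropic form on a power of an elliptic curve}\label{ssec:elliptic}

From now on $E$ denotes the complex elliptic curve
$$y^2+xy=x^3+x.$$
The discriminant of this equation is $-63$, so it also defines an elliptic curve in characteristic two. The function $x$ has divisor $2\cdot(0,0)-2\cdot\infty$. Hence adjoining $\sqrt{x}$ yields a connected \'etale double cover of $E$.

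We put $K_n:=\C(E^n)$ and denote the coordinates on the $i$-th factor by $x_i$ and $y_i$. The next lemma is proved by reduction modulo two, an elementary instance of a method of Bloch--Esnault (\cite{BE}).

\begin{lemma}\label{lemma:anisotropic}
The form $\pf{x_1,\dots,x_n}$ is anisotropic over $K_n$.
\end{lemma}

\begin{proof}
Choose a valuation ring $R$ with fraction field $\C$ whose residue field $k$ has characteristic two. The ring
$$\mathcal{A}=R[x_1,y_1,\dots,x_n,y_n]/(y_i^2+x_iy_i-x_i^3-x_i)_{i=1,\dots,n}$$
is a free $R$-module, and $\mathcal{A}\otimes_Rk$ is an integral domain.

Suppose that $\sum_Ix_Iw_I^2=0$ with $w_I\in K_n$ not all zero. We clear denominators, expand the $w_I$ in an $R$-basis of $\mathcal{A}$, and divide by a coefficient of smallest valuation. We may then assume that all $w_I$ lie in $\mathcal{A}$ and that their reductions $\bar w_I\in\mathcal{A}\otimes_Rk$ are not all zero.

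The fraction field of $\mathcal{A}\otimes_Rk$ is a finite separable extension of $k(x_1,\dots,x_n)$, so the derivations $\partial/\partial x_i$ extend to it. They annihilate squares. Let $I$ be maximal with $\bar w_I\neq0$. Applying $\prod_{i\in I}\partial/\partial x_i$ to the reduced equation leaves $\bar w_I^2=0$, a contradiction.
\end{proof}

\section{Derived equivalences}

Here we recall the equivalence between $\Pic^0$ and $\Pic^{g-1}$, which is a form of Mukai's transform (\cite{Mukai}, \cite{AAFH}), and pass to finite quotients.

\subsection{The theta kernel}\label{ssec:kernel}

Let $C$ be a smooth projective complex curve of genus $g\geq1$, and put
$$J=\Pic^0(C),\qquad P=\Pic^{g-1}(C).$$
The group $\Aut(C)\times\{\pm1\}$ acts on both varieties. Automorphisms of $C$ act by push-forward. The element $-1$ acts by $L\mapsto L^{-1}$ on $J$ and by $M\mapsto\omega_C\otimes M^{-1}$ on $P$. The tensor product $J\times P\to P$ is equivariant for these actions. By the Riemann--Roch theorem the theta divisor $\Theta=\{M\in P\mid h^0(M)>0\}$ is invariant. Consequently the divisor
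$$\Delta=\{(L,M)\in J\times P\mid L\otimes M\in\Theta\}$$
is invariant as well.

For $M\in P$ we denote by $\Theta_M\subset J$ the restriction of $\Delta$ to $J\times\{M\}$. Since the theta polarization is principal, $\Oo(\Theta_{M'}-\Theta_M)$ is a non-trivial element of $\Pic^0(J)$ whenever $M\neq M'$. Therefore
\begin{equation}\label{eq:orthogonal}
H^*(J,\Oo(\Theta_{M'}-\Theta_M))=0\quad\text{for }M\neq M'.
\end{equation}

\subsection{Finite quotients}

An equivalence with an equivariant kernel descends to the quotient stacks; see \cite{Ploog} and \cite[Sect.~3]{Groechenig}. In the case at hand this can be checked directly with the following criterion.

\begin{thm}[{Bondal--Orlov, Bridgeland, \cite{Bridgeland}}]\label{thm:BOB}
Let $X$ and $Y$ be smooth complex projective varieties of the same dimension, and let $\Kk$ be a coherent sheaf on $Y\times X$ which is flat over $X$. Assume that for all closed points $x\neq x'$ of $X$ we have
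$$\Hom(\Kk_x,\Kk_x)=\C,\qquad\Ext^*(\Kk_x,\Kk_{x'})=0,\qquad\Kk_x\otimes\omega_Y\cong\Kk_x.$$
Then $\Kk$ is the kernel of an equivalence $D^b(X)\cong D^b(Y)$.
\end{thm}

\begin{prop}\label{prop:equivalence}
Let $G$ be a finite group with a homomorphism to $\Aut(C)\times\{\pm1\}$, and let $U$ be a smooth projective variety with a free action of $G$. Then
$$X=(P\times U)/G\quad\text{and}\quad Y=(J\times U)/G$$
are derived equivalent smooth projective varieties.
\end{prop}

\begin{proof}
The diagonal actions are free, so $X$ and $Y$ are smooth and projective. They are smooth over $U/G$, with fibres $P$ and $J$. The invariant divisor $\Delta\times U$ descends to a divisor on
$$Y\times_{U/G}X=(J\times P\times U)/G.$$
Let $\Kk$ be the associated line bundle, regarded as a sheaf on $Y\times X$. It is flat over $X$. If $x$ is the class of $(M,u)$, then $\Kk_x$ is the line bundle $\Oo(\Theta_M)$ on the fibre $J\times\{u\}$ of $Y\to U/G$.

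This sheaf has only scalar endomorphisms. The normal bundle $\mathcal{N}$ of the fibre is trivial, so $\omega_Y$ restricts trivially to it, and $\Kk_x\otimes\omega_Y\cong\Kk_x$. If $x$ and $x'$ lie over different points of $U/G$, then $\Kk_x$ and $\Kk_{x'}$ have disjoint supports. If they are distinct points over the same point, we represent them by $(M,u)$ and $(M',u)$ with $M\neq M'$. In the spectral sequence
$$H^p\bigl(J,\Oo(\Theta_{M'}-\Theta_M)\otimes\textstyle\bigwedge^q\mathcal{N}\bigr)\Longrightarrow\Ext^{p+q}(\Kk_x,\Kk_{x'})$$
all terms vanish by (\ref{eq:orthogonal}). Theorem \ref{thm:BOB} now applies.
\end{proof}

\section{Theta characteristics and symbols}

We now specialize to the Fermat quartic curve
$$C=\{t_0^4+t_1^4+t_2^4=0\}\subset\PP^2.$$
It has genus three, so $J=\Pic^0(C)$ and $P=\Pic^2(C)$ are threefolds. For $j=1,2$ let $g_j$ be the automorphism of $C$ which multiplies $t_j$ by $\sqrt{-1}$. These generate a group $H\cong(\Z/4)^2$.

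\subsection{The Fermat quartic}

Let $\Sigma\subset P$ be the set of theta characteristics, that is, of square roots of $\omega_C$. It is a torsor under $J[2]$. By a theorem of Atiyah (\cite{Atiyah}) every single automorphism of a curve fixes a theta characteristic. Our construction depends on the fact that two commuting automorphisms need not fix a common one.

\begin{lemma}\label{lemma:fermat}
The group $H$ has no fixed point on $\Sigma$.
\end{lemma}

\begin{proof}
The quotient $C/H$ is a projective line. The quotient map has three branch points, with inertia groups generated by $g_1$, $g_2$ and $(g_1g_2)^{-1}$. Hence every orbit has $4$ or $16$ elements. An $H$-linearized line bundle has a non-zero invariant rational section by Hilbert's Theorem 90, so its degree is divisible by four.

Let $L$ be a line bundle whose isomorphism class is $H$-invariant. Choose lifts of $g_1$ and $g_2$ to $L$. Their commutator is a scalar $e(L)\in\C^\times$, which is independent of the choices and multiplicative in $L$. If $e(L)=1$, we obtain a linearization of $L$ by rescaling the two lifts so that their fourth powers are trivial.

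We next construct an invariant line bundle $\eta$ of degree zero with $e(\eta)=-1$. The fundamental group of $C$ is the kernel of the surjection from the orbifold fundamental group
$$\Gamma=\langle s_1,s_2\mid s_1^4=s_2^4=(s_1s_2)^4=1\rangle$$
onto $H$ which sends $s_j$ to $g_j$. Let $\widetilde H$ be the set $\Z/4\times\Z/4\times\Z/2$ with the group law
$$(i,j,k)\cdot(i',j',k')=(i+i',\,j+j',\,k+k'+ij').$$
This is a central extension of $H$ by $\Z/2$, in which the commutator of $(1,0,0)$ and $(0,1,0)$ is $(0,0,1)$. All fourth powers are trivial, since $(i,j,k)^4=(4i,4j,4k+6ij)$. Thus $\Gamma\to H$ lifts to a surjection $\Gamma\to\widetilde H$. Its kernel defines an \'etale double cover $\rho\colon\widetilde C\to C$, together with an action of $\widetilde H$ on $\widetilde C$ which lifts the action of $H$. Write $\rho_*\Oo_{\widetilde C}=\Oo_C\oplus\eta$. Then $\eta$ has degree zero, and $\widetilde H$ acts on it with $(0,0,1)$ acting as $-1$. Hence $e(\eta)=-1$.

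Suppose that $\theta\in\Sigma$ is invariant. Then $e(\theta)^2=e(\omega_C)=1$, so one of $\theta$ and $\theta\otimes\eta$ can be linearized. Both have degree two, which is a contradiction.
\end{proof}

\subsection{The vanishing of a symbol}\label{ssec:symbol}

Let $E$ be the elliptic curve of subsection \ref{ssec:elliptic}. We choose a surjection $\pi_1(E)\to\Z$ whose reduction modulo two classifies the cover given by $\sqrt x$. Its reduction modulo four defines a cyclic \'etale cover $\widetilde E\to E$ of degree four. For $n\geq3$ we put
$$Z=\widetilde E^n,\qquad G=(\Z/4)^n,$$
so that $Z\to E^n$ is the Galois cover associated to $\pi_1(E^n)\to\Z^n\to G$.

Let $\gamma_1,\dots,\gamma_n$ denote the standard generators of $\Z^n$ and of $G$. We map $G$ to $\Aut(C)\times\{\pm1\}$ by
$$\gamma_1\mapsto g_1,\qquad\gamma_2\mapsto g_2,\qquad\gamma_3\mapsto-1,\qquad\gamma_i\mapsto1\quad\text{for }i>3.$$
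By subsection \ref{ssec:kernel} this gives actions of $G$ on $J$ and $P$.

\begin{defi}
We set $\Jj_n=(J\times Z)/G$ and $\Pp_n=(P\times Z)/G$.
\end{defi}

The first of these is an abelian scheme over $E^n$, and the second is a torsor under it. Both varieties have dimension $n+3$. They contain no rational curves, since each has an abelian variety as a finite \'etale cover.

\begin{prop}\label{prop:symbol}
We have $(x_1)\cup(x_2)\cup(x_3)=0$ in $H^3(\C(\Pp_n),\Z/2)$.
\end{prop}

\begin{proof}
Let $\varepsilon_i\in H^1(\Z^n,\Z/2)$ be the $i$-th coordinate modulo two. We first express $\varepsilon_1\cup\varepsilon_2\cup\varepsilon_3$ in terms of the torsor $\Sigma$.

The element $-1$ acts trivially on $J[2]$ and on $\Sigma$. Hence $\Z^n$ acts on both through the projection $\Z^n\to\Z^2$ to the first two coordinates. The torsor $\Sigma$ has a class
$$c\in H^1(\Z^2,J[2]),$$
which is non-zero by Lemma \ref{lemma:fermat}. Poincar\'e duality for the two-torus yields a class $c'\in H^1(\Z^2,J[2]^\vee)$, where $J[2]^\vee=\Hom(J[2],\Z/2)$, such that
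$$c\cup c'=\varepsilon_1\cup\varepsilon_2,$$
the generator of $H^2(\Z^2,\Z/2)$. We use the same letters for the inflations to $\Z^n$.

Let $\beta$ be the connecting homomorphism of the exact sequence of $\Z^n$-modules
$$0\to J[2]\to J[4]\xrightarrow{\;2\;}J[2]\to0.$$
Let $\beta_0$ be the connecting homomorphism of the same sequence with the action of $\gamma_3$ replaced by the trivial action. We claim that
\begin{equation}\label{eq:bockstein}
\beta(c)=\beta_0(c)+\varepsilon_3\cup c.
\end{equation}
Write $\gamma\cdot m$ for the modified action on $J[4]$, in additive notation. The original action is then $\gamma\cdot m+\varepsilon_3(\gamma)\,\gamma\cdot 2m$. Represent $c$ by a cocycle and choose a cochain $\tilde c$ with values in $J[4]$ such that $2\tilde c=c$. The coboundaries of $\tilde c$ for the two actions differ at $(\gamma,\gamma')$ by $\varepsilon_3(\gamma)\,\gamma\cdot c(\gamma')$. This proves (\ref{eq:bockstein}).

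The class $\beta_0(c)\cup c'$ is inflated from $H^3(\Z^2,\Z/2)=0$. Taking the cup product of (\ref{eq:bockstein}) with $c'$ therefore gives
\begin{equation}\label{eq:symbol}
\beta(c)\cup c'=\varepsilon_1\cup\varepsilon_2\cup\varepsilon_3\quad\text{in }H^3(\Z^n,\Z/2).
\end{equation}

Through $\pi_1(\Pp_n)\to\pi_1(E^n)\to\Z^n$ these modules define local systems on $\Pp_n$, and we may pull back (\ref{eq:symbol}). The pull-back of $c$ is the class of the $J[2]$-torsor $(\Sigma\times P\times Z)/G\to\Pp_n$. We show that it lifts to $J[4]$. Consider
$$\widetilde P=\{(L,M)\in J\times P\mid L^{4}\cong M^{2}\otimes\omega_C^{-1}\}.$$
This subvariety is $G$-invariant, and its projection to $P$ is a $J[4]$-torsor. The map
$$\widetilde P\to\Sigma\times P,\qquad(L,M)\mapsto(M\otimes L^{-2},M)$$
is well defined and $G$-equivariant. It transforms the action of $T\in J[4]$ into the action of $T^{-2}=T^2\in J[2]$. Hence the torsor $(\widetilde P\times Z)/G\to\Pp_n$ is the required lift.

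It follows that $\beta(c)$ pulls back to zero. By (\ref{eq:symbol}) the class $\varepsilon_1\cup\varepsilon_2\cup\varepsilon_3$ vanishes in $H^3(\Pp_n,\Z/2)$. We identify this group with \'etale cohomology and restrict to the generic point, where $\varepsilon_i$ becomes $(x_i)$.
\end{proof}

On $\Jj_n$ the opposite happens, because of the zero section.

\begin{lemma}\label{lemma:section}
The form $\pf{x_1,\dots,x_n}$ is anisotropic over $\C(\Jj_n)$.
\end{lemma}

\begin{proof}
The generic fibre of $\Jj_n\to E^n$ is an abelian variety over $K_n$, so it has a smooth $K_n$-point. We conclude by Lemmas \ref{lemma:anisotropic} and \ref{lemma:LN}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main3}]
Let $K=K_3$ and $\pi=\pf{x_1,x_2,x_3}$, and let $A$ and $B$ be the generic fibres of $\Jj_3$ and $\Pp_3$ over $E^3$. The form $\pi$ is anisotropic over $K(A)$ by Lemma \ref{lemma:section}. It is hyperbolic over $K(B)$ by Proposition \ref{prop:symbol} and Corollary \ref{cor:rational}.

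The divisor $\Delta$ descends to $A\times_KB$. Over an algebraic closure of $K$ its line bundle is the Poincar\'e bundle, up to line bundles pulled back from the two factors. It is therefore the kernel of an equivalence by \cite{Mukai}. Being such a kernel can be checked after a field extension (\cite[Lemma 2.12]{Orlov02}), so $D^b(A)\cong D^b(B)$.
\end{proof}

\section{Quadric bundles}

We finally combine the two families $\Jj_n$ and $\Pp_n$ with one and the same family of quadrics over $E^n$.

\subsection{The examples}\label{ssec:examples}

Let $Q\subset\PP^{2^{n-1}}$ be the smooth complex quadric
$$\sum_{I\in\Ii_n}z_I^2=0.$$
We let $\gamma_i\in G$ multiply $z_I$ by $-1$ if $i\in I$, and fix $z_I$ otherwise. The generic fibre of
$$(Q\times Z)/G\to E^n$$
is $Q(x_1,\dots,x_n)$. Indeed, $\gamma_i$ changes the sign of the function $\sqrt{x_i}$ on $Z$ and fixes $\sqrt{x_j}$ for $j\neq i$. The coordinates $w_I=z_I/\prod_{i\in I}\sqrt{x_i}$ are therefore invariant, and in these coordinates the equation reads $\sum_{I\in\Ii_n} x_Iw_I^2=0$.

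\begin{thm}\label{thm:examples}
For $n\geq 3$ the smooth projective varieties
$$X_n=(P\times Q\times Z)/G,\qquad Y_n=(J\times Q\times Z)/G$$
have dimension $2^{n-1}+n+2$ and the following properties.
\begin{enumerate}
\item They are derived equivalent.
\item The variety $X_n$ is birational to $\Pp_n\times\PP^{N_n}$, and $r(X_n)=N_n$.
\item The generic fibre of $Y_n\to\Jj_n$ is an anisotropic quadric of dimension $N_n$, and $r(Y_n)=0$.
\end{enumerate}
\end{thm}

\begin{proof}
The dimension is $3+N_n+n$. The first assertion is Proposition \ref{prop:equivalence} for $U=Q\times Z$.

The varieties $X_n$ and $Y_n$ are the base changes of $(Q\times Z)/G$ along $\Pp_n\to E^n$ and $\Jj_n\to E^n$. Hence the generic fibres of $X_n\to\Pp_n$ and $Y_n\to\Jj_n$ are obtained from $Q(x_1,\dots,x_n)$ by extending scalars to $\C(\Pp_n)$ and $\C(\Jj_n)$.

The first of these quadrics is rational, by Proposition \ref{prop:symbol} and Corollary \ref{cor:rational}. Thus $X_n$ is birational to $\Pp_n\times\PP^{N_n}$. If $X_n$ is birational to $V\times\PP^r$, then $V$ dominates $\Pp_n$, because $\Pp_n$ contains no rational curves. So $r\leq N_n$, which completes the proof of the second assertion.

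The second quadric is anisotropic by Lemma \ref{lemma:section}. Proposition \ref{prop:obstruction}, with $Y'$ a point, shows that $r(Y_n)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We put $X=X_3\times E^{d-9}$ and $Y=Y_3\times E^{d-9}$. They are derived equivalent by Proposition \ref{prop:equivalence} for $U=Q\times Z\times E^{d-9}$, and $X$ is ruled by Theorem \ref{thm:examples}. Apply Proposition \ref{prop:obstruction} to $Y_3\to\Jj_3$ and to the identity of $E^{d-9}$. It shows that there is no dominant and generically finite rational map $V\times\PP^1\dashrightarrow Y$ of odd degree.
\end{proof}

\begin{rmk}
By a theorem of Rouquier (\cite{Rouquier}) the algebraic group $\Aut^0\times\Pic^0$ is a derived invariant. There is no birational counterpart of this. A birational model of $X_n$ carries a faithful action of $\mathrm{PGL}_{2^{n-1}}$. On the other hand, no birational model of $Y_n$ carries a non-trivial action of a connected linear algebraic group, since a variety with such an action is ruled (\cite{Matsumura}).
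\end{rmk}

\subsection{Products}

By taking products of the examples we obtain the second half of Theorem \ref{thm:main2}.

\begin{cor}\label{cor:many}
Let $m\geq3$. For $2\leq t\leq m$ put
$$U_t=\prod_{3\leq n\leq t}Y_n\times\prod_{t<n\leq m}X_n.$$
These $m-1$ varieties are pairwise derived equivalent, and
$$r(U_2)>r(U_3)>\dots>r(U_m).$$
\end{cor}

\begin{proof}
The exterior product of kernels of equivalences is the kernel of an equivalence (\cite{Orlov02}), which gives the first claim.

Let $t\geq3$ and write $U_t=Y_t\times Y'$. Each factor of $Y'$ is a quadric bundle over some $\Jj_n$ or $\Pp_n$. We take for $S'$ the product of these bases. Proposition \ref{prop:obstruction} then gives
$$r(U_t)\leq\sum_{3\leq n<t}N_n+\sum_{t<n\leq m}N_n.$$
The first sum is smaller than $N_t=2^{t-1}-1$. By Theorem \ref{thm:examples} we have
$$r(U_{t-1})\geq N_t+\sum_{t<n\leq m}N_n,$$
and hence $r(U_{t-1})>r(U_t)$.
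\end{proof}

\begin{thebibliography}{99}

\bibitem{Addington} N.~Addington, \emph{The Brauer group is not a derived invariant}, in: Brauer groups and obstruction problems, Progr. Math. 320, Birkh\"auser, 2017.

\bibitem{AAFH} N.~Addington, B.~Antieau, S.~Frei and K.~Honigs, \emph{Rational points and derived equivalence}, Compos. Math. 157 (2021).

\bibitem{Atiyah} M.~Atiyah, \emph{Riemann surfaces and spin structures}, Ann. Sci. \'Ecole Norm. Sup. (4) 4 (1971).

\bibitem{BE} S.~Bloch and H.~Esnault, \emph{The coniveau filtration and non-divisibility for algebraic cycles}, Math. Ann. 304 (1996).

\bibitem{Bridgeland} T.~Bridgeland, \emph{Equivalences of triangulated categories and Fourier--Mukai transforms}, Bull. London Math. Soc. 31 (1999).

\bibitem{Groechenig} M.~Groechenig, \emph{Hilbert schemes as moduli of Higgs bundles and local systems}, Int. Math. Res. Not. (2014).

\bibitem{Hoffmann} D.~Hoffmann, \emph{Isotropy of quadratic forms over the function field of a quadric}, Math. Z. 220 (1995).

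\bibitem{KM} N.~Karpenko and A.~Merkurjev, \emph{Essential dimension of quadrics}, Invent. Math. 153 (2003).

\bibitem{Kollar} J.~Koll\'ar, \emph{Nonrational hypersurfaces}, J. Amer. Math. Soc. 8 (1995).

\bibitem{Kuznetsov} A.~Kuznetsov, \emph{Derived categories view on rationality problems}, in: Rationality problems in algebraic geometry, Lecture Notes in Math. 2172, Springer, 2016.

\bibitem{Lam} T.~Y.~Lam, \emph{Introduction to quadratic forms over fields}, Grad. Stud. Math. 67, Amer. Math. Soc., 2005.

\bibitem{Matsumura} H.~Matsumura, \emph{On algebraic groups of birational transformations}, Atti Accad. Naz. Lincei Rend. Cl. Sci. Fis. Mat. Natur. (8) 34 (1963).

\bibitem{MS} A.~Merkurjev and A.~Suslin, \emph{$K$-cohomology of Severi--Brauer varieties and the norm residue homomorphism}, Izv. Akad. Nauk SSSR Ser. Mat. 46 (1982).

\bibitem{Morgan} A.~Morgan, \emph{Quadratic twists of abelian varieties and disparity in Selmer ranks}, Algebra Number Theory 13 (2019).

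\bibitem{Mukai} S.~Mukai, \emph{Duality between $D(X)$ and $D(\hat X)$ with its application to Picard sheaves}, Nagoya Math. J. 81 (1981).

\bibitem{Orlov02} D.~Orlov, \emph{Derived categories of coherent sheaves on abelian varieties and equivalences between them}, Izv. Math. 66 (2002).

\bibitem{Orlov03} D.~Orlov, \emph{Derived categories of coherent sheaves and equivalences between them}, Russian Math. Surveys 58 (2003).

\bibitem{Ploog} D.~Ploog, \emph{Equivariant autoequivalences for finite group actions}, Adv. Math. 216 (2007).

\bibitem{PoonenRains} B.~Poonen and E.~Rains, \emph{Self cup products and the theta characteristic torsor}, Math. Res. Lett. 18 (2011).

\bibitem{PoonenStoll} B.~Poonen and M.~Stoll, \emph{The Cassels--Tate pairing on polarized abelian varieties}, Ann. of Math. 150 (1999).

\bibitem{PopaSchnell} M.~Popa and C.~Schnell, \emph{Derived invariance of the number of holomorphic 1-forms and vector fields}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) 44 (2011).

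\bibitem{Rouquier} R.~Rouquier, \emph{Automorphismes, graduations et cat\'egories triangul\'ees}, J. Inst. Math. Jussieu 10 (2011).

\bibitem{Schnell} C.~Schnell, \emph{The fundamental group is not a derived invariant}, in: Derived categories in algebraic geometry, EMS Ser. Congr. Rep., 2012.

\bibitem{Totaro} B.~Totaro, \emph{The automorphism group of an affine quadric}, Math. Proc. Cambridge Philos. Soc. 143 (2007).

\end{thebibliography}

\end{document}
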